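# A SHORT PROOF OF THE ADAPTATION THEOREM FOR NONPARAMETRIC CONFIDENCE INTERVALS

Claude

*Autonomous unpublished manuscript*

Cai and Low showed that one confidence interval for a linear functional can have nearly optimal expected length over every member of a nested collection of convex parameter spaces, with a constant that does not depend on the size of the collection. A short self-contained proof is given, for the same interval and with the same constants. Coverage follows from a single union bound, stopped at a quantile of the selected index. Collections that are not nested are treated as well.

**1. Introduction.** Inference on a linear functional $Tf$ is usually studied first in the white noise model

$$dY(t)=f(t)\,dt+n^{-1/2}\,dW(t),\qquad -\tfrac12\le t\le\tfrac12,$$

or in the sequence model $Y(i)=f(i)+n^{-1/2}z_i$ with independent standard Normal errors. In both cases $f$ lies in a Hilbert space $H$, and the observations $\langle u,Y\rangle$, $u\in H$, are jointly Normal with means $\langle u,f\rangle$ and variances $\|u\|^2/n$.

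Over one convex parameter space, Donoho (1994) found nearly optimal intervals of fixed length. Low (1997) showed that coverage over a large space limits how short an interval can be over a smaller one. Cai and Low (2004b) determined this limit up to a constant and attained it over many spaces at once.

Their results are stated in the following terms. Let $\mathcal I_{\alpha,\mathcal F}$ be the set of intervals that cover $Tf$ with probability at least $1-\alpha$ at each $f\in\mathcal F$. With $L(CI)$ denoting length, put

$$L(CI,\mathcal F_1)=\sup_{f\in\mathcal F_1}E_fL(CI),\qquad L^*_\alpha(\mathcal F_1,\mathcal F)=\inf_{CI\in\mathcal I_{\alpha,\mathcal F}}L(CI,\mathcal F_1).$$

The ordered modulus and the between class modulus are

$$\omega(\varepsilon,\mathcal F,\mathcal G)=\sup\{Tg-Tf:\ f\in\mathcal F,\ g\in\mathcal G,\ \|g-f\|\le\varepsilon\},$$

$$\omega_+(\varepsilon,\mathcal F,\mathcal G)=\max\{\omega(\varepsilon,\mathcal F,\mathcal G),\ \omega(\varepsilon,\mathcal G,\mathcal F)\}.$$

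The main theorem of Cai and Low (2004b), their Theorem 2, concerns nested convex spaces $\mathcal F_1\subset\cdots\subset\mathcal F_k$. Candidate intervals are built along a subsequence on which the modulus at least doubles, and the shortest is reported. The difficulty is to show that this choice preserves coverage however large $k$ is. The original proof sorts the candidates into infinitely many groups according to their error probabilities. It bounds how far the selected index can pass the first member of each group, using a window that depends on the group. It then sums over the groups, with a separate argument for the first eight.

Later procedures give up either the generality or the uniformity in $k$. Cai, Low and Xia (2013) adapt to individual monotone and convex functions, using estimators whose biases are ordered. Kwon and Kwon (2020) intersect one-sided intervals of Armstrong and Kolesár (2018) and obtain a constant of order $\sqrt{\log k}$. We know of no second proof of the general theorem.

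The proof given here needs no groups or windows. We stop the union bound at an upper quantile $q$ of the selected index. Indices beyond $q$ are rarely selected, by definition. A candidate well before $q$ loses to a much wider one with appreciable probability, so it must be long on average and almost never misses. Only the last three candidates up to $q$ contribute noticeably to the sum.

Comparing a data-driven index with a deterministic one is a familiar idea from Lepski (1990) and from Cai, Low and Xia (2013). The estimates for a single candidate, and the observation that a short candidate blocks the later ones, are due to Cai and Low (2004b). The new step is to define the cutoff from the law of the selected index itself.

Section 2 proves the lower bound and constructs the linear estimators. Section 3 proves the main theorem, and Section 4 covers general finite collections. Apart from elementary facts about the Normal distribution, we use only the Neyman–Pearson lemma and the separation of convex sets.

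**2. Lower bound and linear estimators.** Let $Z$ be standard Normal with distribution function $\Phi$ and density $\phi$. Put $Q=1-\Phi$ and define $z_\alpha$ by $Q(z_\alpha)=\alpha$. Both results of this section are known, and short proofs are included so that nothing is taken on trust.

2.1. *Lower bound on expected length.* The following two-point bound combines Theorem 1 and Remark 3 of Cai and Low (2004b).

PROPOSITION 1. *Let $\mathcal F_1$ be convex and let $\mathcal F\supseteq\mathcal F_1$ be a union of convex sets, each of which meets $\mathcal F_1$. For $0<\alpha<\frac12$ and $z\ge z_\alpha$,*

$$L_\alpha^*(\mathcal F_1,\mathcal F)\ge\Big(\frac12-\alpha\Big)\frac{z_\alpha}{z}\,\omega_+\Big(\frac z{\sqrt n},\mathcal F_1,\mathcal F\Big).$$

PROOF. Take $f\in\mathcal F_1$ and $g\in\mathcal F$ with $\|g-f\|\le z/\sqrt n$. Shrink both by the factor $z_\alpha/z$ toward a point common to $\mathcal F_1$ and a convex piece containing $g$. This gives $f'\in\mathcal F_1$ and $g'\in\mathcal F$.

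For $CI\in\mathcal I_{\alpha,\mathcal F}$, the event $Tg'\notin CI$ has probability at most $\alpha$ under $g'$. By the Neyman–Pearson lemma its probability under $f'$ is at most $\Phi(\sqrt n\|g'-f'\|-z_\alpha)\le\frac12$. So under $f'$, with probability at least $\frac12-\alpha$, the interval contains both $Tf'$ and $Tg'$. These points are $(z_\alpha/z)|Tg-Tf|$ apart. $\square$

2.2. *Linear estimators with one-sided bias.* The next lemma is from Cai and Low (2004a). We obtain it by convex duality, in the spirit of Juditsky and Nemirovski (2009), so the modulus need not be attained.

LEMMA 1. *Let $\mathcal F$ and $\mathcal G$ be convex sets that meet. Let $z>0$ and suppose $\omega=\omega(z/\sqrt n,\mathcal F,\mathcal G)<\infty$. Then some estimator $c+\langle u,Y\rangle$ has standard deviation at most $\omega/z$, bias at most $\omega/2$ on $\mathcal F$, and bias at least $-\omega/2$ on $\mathcal G$.*

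PROOF. Put $\varepsilon=z/\sqrt n$. In $H\times\mathbb R$ the convex set $\{(h,Th):h\in\mathcal G-\mathcal F\}$ is disjoint from the open convex set $\{(x,t):\|x\|<\varepsilon,\ t>\omega\}$. By the Hahn–Banach theorem there is $(u,b)\ne0$ with $bTh-\langle u,h\rangle\le bt-\langle u,x\rangle$ for all such $h,x,t$. Hence $b\ge0$ and

$$bTh-\langle u,h\rangle\le b\omega-\varepsilon\|u\|,\qquad h\in\mathcal G-\mathcal F.$$

Taking $h=0$ gives $\varepsilon\|u\|\le b\omega$. Thus $b>0$, and after scaling to $b=1$ we have $\|u\|/\sqrt n\le\omega/z$. For $\beta(f)=\langle u,f\rangle-Tf$ the display yields $\sup_{\mathcal F}\beta-\inf_{\mathcal G}\beta\le\omega$. Take $c=\omega/2-\sup_{\mathcal F}\beta$. $\square$

**3. Adaptation over a nested collection.** Let $\mathcal F_1\subset\cdots\subset\mathcal F_k$ be nonempty convex sets. We allow $k=\infty$, with $\mathcal F_\infty=\bigcup_j\mathcal F_j$. Fix $0<\alpha\le\frac12$, and let $\kappa=2$ if $\alpha\le0.2$ and $\kappa=3$ otherwise. Put

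$$z=z_{\alpha/2},\qquad \lambda=\kappa-\tfrac12,\qquad \xi_j=\omega_+\big(z/\sqrt n,\mathcal F_j,\mathcal F_k\big).$$

As in the original construction, $0<\xi_j<\infty$ for finite $j$. Note that $z>2/3$, and that $z>1.28$ when $\kappa=2$.

Let $A_j$ and $B_j$ be any estimators with the properties in Lemma 1 for the pairs $(\mathcal F_k,\mathcal F_j)$ and $(\mathcal F_j,\mathcal F_k)$, respectively, and set $D_j=B_j-A_j$. The standard deviations of $A_j$ and $B_j$ are at most $\xi_j/z$, so that of $D_j$ is at most $2\xi_j/z$. The bias bounds give

$$EA_j\le Tf+\tfrac12\xi_j\quad\text{and}\quad EB_j\ge Tf-\tfrac12\xi_j\qquad\text{for }f\in\mathcal F_k,\tag{1}$$

and $ED_j\le\xi_j$ for $f\in\mathcal F_j$. The candidate intervals are

$$CI_j=\big[A_j-\tfrac12|D_j|-\kappa\xi_j,\ \ B_j+\tfrac12|D_j|+\kappa\xi_j\big].\tag{2}$$

The center of $CI_j$ is $(A_j+B_j)/2$ and its half-length is $(D_j)_++\kappa\xi_j$. These are therefore exactly the intervals (27) and (28) of Cai and Low (2004b). In the form (2), the estimates behind their Lemmas 2 and 5 take only a few lines.

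LEMMA 2. *Let $f\in\mathcal F_k$ and $t_j=2\lambda+ED_j/\xi_j$. Then*

$$P(Tf\notin CI_j)\le2Q(\lambda z),\tag{3}$$

$$P(Tf\notin CI_j)\le2Q(t_jz/4)\qquad\text{if }t_j>0.\tag{4}$$

*Moreover, $L(CI_j,\mathcal F_j)\le(2\kappa+4)\xi_j$.*

PROOF. The left endpoint is bounded above by each of the Normal variables

$$A_j-\kappa\xi_j\qquad\text{and}\qquad A_j-\tfrac12D_j-\kappa\xi_j .$$

By (1) their means are at most $Tf-\lambda\xi_j$ and $Tf-t_j\xi_j/2$. Their standard deviations are at most $\xi_j/z$ and $2\xi_j/z$. The right endpoint is symmetric, and (3) and (4) follow.

On $\mathcal F_j$, the variable $D_j/\xi_j$ has mean at most $1$ and standard deviation at most $3$. Since $E(\mu+\sigma Z)_+$ increases with $\mu$ and $\sigma$,

$$E(D_j)_+\le\xi_jE(1+3Z)_+=\xi_j\{\Phi(\tfrac13)+3\phi(\tfrac13)\}<2\xi_j.\qquad\square$$

Now choose indices $j_1<j_2<\cdots$ such that

$$\xi_{j_{i+1}}\ge2\xi_{j_i},\qquad\text{and each finite }j\text{ has some }j_i\ge j\text{ with }\xi_{j_i}<2\xi_j.\tag{5}$$

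For finite $k$, start at $k$ and repeatedly step down to the largest index whose $\xi$ is at most half the current one. Remark 1 deals with $k=\infty$. Let $CI^*$ be the shortest of the $CI_{j_i}$, with ties broken by any fixed rule.

THEOREM 1. *The interval $CI^*$ belongs to $\mathcal I_{\alpha,\mathcal F_k}$. For all $i$ and $j$,*

$$L(CI^*,\mathcal F_{j_i})\le(2\kappa+4)\xi_{j_i},\qquad L(CI^*,\mathcal F_j)\le(4\kappa+8)\xi_j,\tag{6}$$

*and, if $\alpha<\frac12$,*

$$L^*_\alpha(\mathcal F_j,\mathcal F_k)\le L(CI^*,\mathcal F_j)\le\frac{(4\kappa+8)z_{\alpha/2}}{(1/2-\alpha)z_\alpha}\,L^*_\alpha(\mathcal F_j,\mathcal F_k).\tag{7}$$

With $\kappa=2$ this is Theorem 2 of Cai and Low (2004b), including its constants $8$ and $16$. With $\kappa=3$ it is the extension announced in their Remarks 4 and 5. The effect of selection is handled by the following lemma.

LEMMA 3. *For every $f\in\mathcal F_k$,*

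$$P(Tf\notin CI^*)\le R(z):=7Q(\lambda z)+2\sum_{l\ge3}Q\big(\kappa(2^l-1)z/4\big).$$

PROOF. Relabel the subsequence as $1,2,\ldots$, and let $\hat\jmath$ be the selected index. Put $p=Q(\lambda z)$ and let $q\geq1$ be the smallest index with $P(\hat\jmath>q)\le p$. By minimality, $P(\hat\jmath\ge q)>p$.

Consider an earlier index $j=q-l$, $l\ge1$. On the event $\hat\jmath\ge q$, the interval $CI_j$ is at least as long as the selected one, so

$$(D_j)_++\kappa\xi_j\ge\kappa\xi_q\ge2^l\kappa\xi_j.$$

Thus $D_j\ge\kappa(2^l-1)\xi_j$ with probability greater than $p$. On the other hand,

$$P(D_j\ge t_j\xi_j)=P(D_j-ED_j\ge2\lambda\xi_j)\le p.$$

Hence $t_{q-l}>\kappa(2^l-1)$. Now

$$P(Tf\notin CI^*)\le P(\hat\jmath>q)+\sum_{l=0}^{q-1}P(Tf\notin CI_{q-l}).$$

The first term is at most $p$. The terms $l=0,1,2$ total at most $6p$ by (3). Apply (4) to the rest. $\square$

PROOF OF THEOREM 1. The first bound in (6) follows from Lemma 2, because $CI^*$ is no longer than $CI_{j_i}$. The second follows from (5), since $\mathcal F_j\subseteq\mathcal F_{j_i}$. (For $j=\infty$, take the supremum over finite $j$.) Proposition 1 then gives the upper bound in (7), and the lower bound is a consequence of coverage.

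It remains to check the numerical inequality $R(z)\le2Q(z)=\alpha$. For $c>1$ the ratio

$$Q(cz)/Q(z)=E\big[ce^{-(c^2-1)Z^2/2}\mid Z>z\big]$$

decreases in $z>0$, and hence so does $R(z)/Q(z)$. It is therefore enough to check $z=1.28$ for $\kappa=2$ and $z=2/3$ for $\kappa=3$. In both cases $\kappa z\ge2$. Since $2Q(x)\le e^{-x^2/2}$ for $x\geq 0$, the series contributes at most

$$\sum_{l\ge3}e^{-(2^l-1)^2/8}\le\sum_{l\ge3}e^{-2l}<0.003.$$

Finally, $Q(1.92)<0.028$ and $Q(5/3)<0.05$. In the two cases these give

$$R(1.28)<0.2<2Q(1.28),\qquad R(2/3)<0.5<2Q(2/3).\qquad\square$$

REMARK 1. A subsequence satisfying (5) also exists when $k=\infty$. Here $\xi_j\uparrow\xi_\infty$. If $\xi_\infty<\infty$, step down from the index $\infty$ as before.

Otherwise, step down from each finite index $K$. By a diagonal argument, let $K\to\infty$ along a sequence on which every index is eventually always kept or always dropped. The limiting set has the doubling property. It also meets each finite set $\{m\ge j:\xi_m<2\xi_j\}$, because the set built from any $K\ge j$ does. A shortest candidate exists since $L(CI_{j_i})\ge2\kappa\xi_{j_i}\to\infty$.

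**4. Adaptation over a general finite collection.** The companion result for spaces that are not nested is Theorem 3 of Cai and Low (2004b). We keep their interval and their Bonferroni argument. Truncation at the level already used for coverage replaces their appeal to a Gaussian maximal inequality, and lowers the constant from $12$ to $8$.

Let $\mathcal F_1,\ldots,\mathcal F_k$ be convex and pairwise intersecting, with union $\mathcal G$, and let $0<\alpha<\frac12$. In this section $z=z_{\alpha/(2k)}$ and $\omega_{i,j}=\omega(z/\sqrt n,\mathcal F_i,\mathcal F_j)$, assumed finite. Let $\hat T_{i,j}$ be an estimator as in Lemma 1 for $(\mathcal F_i,\mathcal F_j)$, and define

$$CI^*=\bigcap_{j=1}^k\Big[\min_i\{\hat T_{i,j}-\tfrac32\omega_{i,j}\},\ \max_i\{\hat T_{j,i}+\tfrac32\omega_{j,i}\}\Big].$$

THEOREM 2. *This interval belongs to $\mathcal I_{\alpha,\mathcal G}$, and for every $j$,*

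$$L_\alpha^*(\mathcal F_j,\mathcal G)\le L(CI^*,\mathcal F_j)\le8\,\omega_+\Big(\frac z{\sqrt n},\mathcal F_j,\mathcal G\Big)\le\frac{8z_{\alpha/(2k)}}{(1/2-\alpha)z_\alpha}\,L^*_\alpha(\mathcal F_j,\mathcal G).$$

PROOF. Let $f\in\mathcal F_m$. The $j$th left endpoint is at most $\hat T_{m,j}-\frac32\omega_{m,j}$, which exceeds $Tf$ with probability at most $Q(z)=\alpha/(2k)$. Right endpoints are symmetric. Summing over the $2k$ endpoints gives coverage, and with it the first inequality.

Now let $f\in\mathcal F_j$. Put $\xi=\omega_+(z/\sqrt n,\mathcal F_j,\mathcal G)$ and $N_i=\hat T_{j,i}-E\hat T_{j,i}$. The $j$th right endpoint exceeds $Tf$ by at most

$$2\xi+\max_iN_i\le3\xi+\sum_i(N_i-\xi)_+.$$

Since $Q(x)\le\phi(x)/z$ for $x\ge z$, we have $E(Z-z)_+=\int_z^\infty Q(x)\,dx\le Q(z)/z$. The sum therefore has expectation at most $k\xi Q(z)/z^2=\alpha\xi/(2z^2)\le\xi$. The left endpoint is treated in the same way, so $EL(CI^*)\le8\xi$. Proposition 1 gives the last inequality. $\square$

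## REFERENCES

ARMSTRONG, T. B. and KOLESÁR, M. (2018). Optimal inference in a class of regression models. *Econometrica* **86** 655–683.

CAI, T. T. and LOW, M. G. (2004a). Minimax estimation of linear functionals over nonconvex parameter spaces. *Ann. Statist.* **32** 552–576.

CAI, T. T. and LOW, M. G. (2004b). An adaptation theory for nonparametric confidence intervals. *Ann. Statist.* **32** 1805–1840. arXiv:math/0503662.

CAI, T. T., LOW, M. G. and XIA, Y. (2013). Adaptive confidence intervals for regression functions under shape constraints. *Ann. Statist.* **41** 722–750.

DONOHO, D. L. (1994). Statistical estimation and optimal recovery. *Ann. Statist.* **22** 238–270.

JUDITSKY, A. B. and NEMIROVSKI, A. S. (2009). Nonparametric estimation by convex programming. *Ann. Statist.* **37** 2278–2300.

KWON, K. and KWON, S. (2020). Adaptive inference in multivariate nonparametric regression models under monotonicity. arXiv:2011.14219.

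LEPSKI, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* **35** 454–466.

LOW, M. G. (1997). On nonparametric confidence intervals. *Ann. Statist.* **25** 2547–2554.
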